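\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,url}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Monotone Normality in Topological Groups and Their Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{topological group, quasitopological group, monotonically normal, stratifiable, $P$-space, free Abelian topological group}
\subjclass{54H11, 22A05, 54D15, 54E20}

\begin{abstract}
We show that the square of a monotonically normal topological group is monotonically normal. It follows that such a group is stratifiable whenever it has a non-closed countable subset, and that it is stratifiable if and only if it contains a non-trivial convergent sequence or is a countable union of closed discrete sets. Countable pseudocharacter is not sufficient, which solves a problem from the 1996 survey of Collins. We also show that if $X$ is a $P$-space or has a non-closed countable subset, then $X$ embeds in a monotonically normal topological group if and only if $X^2$ is monotonically normal.
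\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Buzyakova and Vural proved in \cite{BV} that every monotonically normal topological or paratopological group is hereditarily paracompact. Earlier, Gartside \cite{Gar2} had reached the same conclusion with no algebra at all: if the square of a space is monotonically normal, then all finite powers of the space are monotonically normal and hereditarily paracompact. Other known facts also resemble theorems about squares. Compact subsets of monotonically normal topological groups are metrizable, and separable monotonically normal topological groups are stratifiable (Gartside, see \cite{Gar1} and \cite{Col}). Monotonically normal topological vector spaces are stratifiable (Shkarin \cite{Shk}). Our main result explains the resemblance: {\it the square of every monotonically normal topological group is monotonically normal}. The proof is short. For topological groups, all the facts just listed then follow from known theorems on products.

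The main result lets us determine which monotonically normal topological groups are stratifiable. Two conditions have been considered as candidates. One is countable pseudocharacter \cite[Problem 6]{Col}, and the other is the presence of a non-trivial convergent sequence. Lipin and Reznichenko \cite{LR} recently discussed both in connection with questions of Collins and Shkarin. They list the problem of Collins as open \cite[Question 7]{LR} and ask similar questions for quasitopological groups. We prove that a convergent sequence, and even a single non-closed countable subset, makes a monotonically normal topological group stratifiable, and we give a necessary and sufficient condition. We then show in ZFC that countable pseudocharacter is not sufficient. A second example shows that the main result and its consequence for stratifiability fail for separable quasitopological groups. The Sorgenfrey line shows that they fail for paratopological groups, so the paratopological case of \cite{BV} does not follow from our work.

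Finally, we consider the problem of which spaces can lie in a monotonically normal topological group. Stationary sets are excluded by \cite{BV}, and our main result excludes every space whose square is not monotonically normal. We prove that this is the only obstruction for $P$-spaces and for spaces with a non-closed countable subset. In particular, it is the only obstruction for $k$-spaces, countably tight spaces, and generalized ordered spaces. For spaces with a non-closed countable subset the embedding comes from a theorem of Sipacheva \cite{Sip}. For $P$-spaces we give a new argument.

Our topological terminology is that of \cite{Eng} and \cite{Gru}, and spaces are assumed to be Tychonov. A space is {\it monotonically normal} if to each open set $U$ and each $x\in U$ one can assign an open set $H(x,U)$ with $x\in H(x,U)\subset U$ so that
\[
H(x,U)\cap H(y,V)\neq\emptyset\quad\text{implies}\quad y\in U\ \text{ or }\ x\in V. \tag{MN}
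\]
We call $H$ a {\it monotone normality operator}. A space is {\it stratifiable} if to each closed set $A$ one can assign open sets $S_n(A)\supset A$, $n\in\omega$, so that $A=\bigcap_n Cl(S_n(A))$ and $S_n(A)\subset S_n(B)$ whenever $A\subset B$. Both properties are hereditary. A {\it $P$-space} is a space in which all $G_\delta$-sets are open. A {\it quasitopological group} is a group with a topology in which translations and inversion are continuous. By $A(X)$ we denote the free Abelian topological group of $X$ in the sense of Markov; it contains $X$ as a closed subspace. If $E$ is an equivalence relation on $X$, then $E[x]$ is the class of $x$. We call $E$ an {\it open equivalence} if all its classes are open. In this case $E$ is an open subset of $X^2$.

\section{Results}\label{S:Results}

The first lemma is a majority argument. Applied to the three projections of $X^3$ onto $X^2$, it gives the passage from squares to cubes in Gartside's theorem \cite{Gar2}. We will use the fact that a group provides three such maps already on its square.

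\begin{lem}\label{lem:majority}
Let $f_i:Z\to Y_i$, $i=1,2,3$, be continuous maps into monotonically normal spaces. Suppose that for all $i\neq j$ the map $z\mapsto\pr{f_i(z)}{f_j(z)}$ is an embedding of $Z$ in $Y_i\times Y_j$. Then $Z$ is monotonically normal.
\end{lem}
\begin{proof}
Fix a monotone normality operator $H_i$ on each $Y_i$. Let $U$ be open in $Z$ and let $z\in U$. By the hypothesis, we can choose open neighborhoods $V_i$ of $f_i(z)$ such that
\[
f_i^{-1}(V_i)\cap f_j^{-1}(V_j)\subset U\quad\text{for all } i\neq j.
\]
Put
\[
H(z,U)=\bigcap_{i=1}^3 f_i^{-1}\bigl(H_i(f_i(z),V_i)\bigr).
\]
This is an open neighborhood of $z$ contained in $U$. Suppose that it meets $H(z',U')$, and let $V_i'$ be the sets chosen for $z'$ and $U'$. By (MN), for each $i$ we have $f_i(z')\in V_i$ or $f_i(z)\in V_i'$. One of these two alternatives holds for at least two of the three indices. If it is the first, then $z'\in U$. If it is the second, then $z\in U'$.
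\end{proof}

The next statement is due to Heath, Lutzer, and Zenor. We include its short proof.

\begin{lem}[{\cite[Theorem 4.1]{HLZ}}]\label{lem:HLZ}
If $X\times Y$ is monotonically normal and $Y$ has a non-closed countable subset, then $X$ is stratifiable.
\end{lem}
\begin{proof}
Let $H$ be a monotone normality operator on $X\times Y$. Choose $s\in Y$ and points $s_n\neq s$ such that $s\in Cl(\{s_n:n\in\omega\})$. For a closed set $A\subset X$ put
\[
S_n(A)=\bigl\{z\in X:\pr{z}{s_n}\in H\bigl(\pr{a}{s_n},X\times(Y\setminus\{s\})\bigr)\text{ for some }a\in A\bigr\}.
\]
These sets are open, contain $A$, and increase with $A$. If $x\notin A$, then there are an open neighborhood $V$ of $x$ and an $n$ such that $V\times\{s_n\}\subset H(\pr xs,(X\setminus A)\times Y)$. By (MN), $V$ misses $S_n(A)$.
\end{proof}

The following two lemmas are needed only for Theorem \ref{thm:embedding}. In both, $X$ is a $P$-space and $H$ is a fixed monotone normality operator on $X^2$.

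A countable intersection of open equivalences on $X$ is an open equivalence. Moreover, {\it every open cover of $X$ is refined by the classes of an open equivalence}. Indeed, $X$ is paracompact by Gartside's theorem, so the cover has a subordinate locally finite partition of unity $\{f_s\}$. The pseudometric $d(x,y)=\sum_s|f_s(x)-f_s(y)|$ is continuous. The classes of the relation $d(x,y)=0$ refine the cover, and they are open because they are $G_\delta$-sets.

Call $C\subset X^2$ a {\it core at} $\xi\in X^2$ if $C=\bigcap_nW_n$, where the $W_n$ are open neighborhoods of $\xi$ and $W_{n+1}\subset H(\xi,W_n)$ for all $n$. Cores have the following property:
\begin{description}
\item[{\rm (C)}] If a core $C$ at $\xi$ meets a core $C'$ at $\xi'$, then $\xi'\in C$ or $\xi\in C'$.
\end{description}
To see this, let $W_n$ and $W_n'$ be the defining sequences. By (MN), for each $n$ we have $\xi'\in W_n$ or $\xi\in W'_n$. One alternative holds for infinitely many $n$, and both sequences are decreasing.

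Let $F\subset X$ be finite. We say that an open equivalence $E$ is {\it adapted to} $F$ if the following hold:
\begin{description}
\item[{\rm A1}] Distinct points of $F$ are not $E$-equivalent.
\item[{\rm A2}] $E[x]\times E[x']$ is a core at $\pr x{x'}$ for all $x,x'\in F$, including $x=x'$.
\item[{\rm A3}] If a core at $\xi$ meets $E$ and misses the diagonal of $X^2$, then $\xi\in E$.
\end{description}

\begin{lem}\label{lem:adapted}
For every finite $F\subset X$, every open equivalence on $X$ contains an open equivalence adapted to $F$.
\end{lem}
\begin{proof}
Shrink the given equivalence to an open equivalence $E_0$ satisfying A1. Inductively choose open equivalences $E_{n+1}\subset E_n$ such that
\begin{enumerate}
\item $E_{n+1}[x]\times E_{n+1}[x']\subset H(\pr x{x'},E_n[x]\times E_n[x'])$ for all $x,x'\in F$;
\item $E_{n+1}\subset\bigcup_{w\in X}H(\pr ww,E_n)$.
\end{enumerate}
For (1) it is enough to put the class of each $x\in F$ inside a suitable open neighborhood $V$ of $x$, which is done by refining the cover $\{V,X\setminus\{x\}\}$. For (2) we refine a cover by open sets $V_w\ni w$ with $V_w\times V_w\subset H(\pr ww,E_n)$.

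Put $E=\bigcap_nE_n$. This is an open equivalence satisfying A1, and A2 follows from (1). To verify A3, let $C=\bigcap_mW_m$ be a core at $\xi$ that misses the diagonal, and let $\eta\in C\cap E$. Fix $n$. By (2), $\eta\in H(\pr ww,E_n)$ for some $w$. Choose $m$ with $\pr ww\notin W_m$. Since $\eta\in W_{m+1}\subset H(\xi,W_m)$, property (MN) gives $\xi\in E_n$. As $n$ was arbitrary, $\xi\in E$.
\end{proof}

The union of two fine equivalences may generate a coarse one, because chains of alternating steps can be arbitrarily long. The next lemma controls such chains between finitely many prescribed points.

\begin{lem}\label{lem:join}
To each finite $F\subset X$ and each open equivalence $E$ one can assign an open equivalence $R(F,E)\subset E$ with the following property. If $T$ is the equivalence generated by $R(F,E)\cup R(F',E')$, then
\[
T\cap(F\cup F')^2\subset E\quad\text{or}\quad T\cap(F\cup F')^2\subset E'.
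\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:adapted}, it is enough to define $R(F,E)$ when $E$ is adapted to $F$. For $w\in F$ put $E_w=E$. For $w\in X\setminus F$ choose an open equivalence $E_w\subset E$ adapted to $F\cup\{w\}$. Put $O(w)=E_w[w]$. Thus $O(w)\subset E[w]$ for all $w$, and $O(x)=E[x]$ for $x\in F$. Let $R(F,E)$ be an open equivalence whose classes refine the cover $\{O(w):w\in X\}$. Clearly $R(F,E)\subset E$.

Now let $E$ be adapted to $F$ and let $E'$ be adapted to $F'$. Denote the objects chosen for the second pair by $E'_w$ and $O'(w)$. By A2, the squares of $O(w)$ and $O'(w)$ are cores at $\pr ww$. Hence (C) yields:
\begin{description}
\item[{\rm (*)}] If $P\in\{O(u),O'(u)\}$ meets $Q\in\{O(v),O'(v)\}$, then $v\in P$ or $u\in Q$.
\end{description}
Write $u\to v$ if $v\in O(u)\cup O'(u)$. Call $u$ an {\it ancestor} of $v$ if there is a finite sequence $u\to\dots\to v$. Every point is its own ancestor.

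\par\medskip\noindent
{\it Claim 1. Any two $T$-equivalent points $a$ and $b$ have a common ancestor.}
\par\smallskip\noindent
If $v$ and $v'$ are equivalent under $R(F,E)$ or $R(F',E')$, then $v\leftarrow w\to v'$ for some $w$. So there is a sequence $a=v_0,\dots,v_m=b$ in which consecutive terms are joined by an arrow in at least one direction. Take a shortest such sequence. It contains no pattern $v_{i-1}\to v_i\leftarrow v_{i+1}$, since by (*) the term $v_i$ could then be omitted. Let $k$ be the least index with $v_k\to v_{k+1}$, and let $k=m$ if there is none. Then
\[
v_0\leftarrow\dots\leftarrow v_k\to\dots\to v_m,
\]
and the claim follows.

\par\medskip\noindent
{\it Claim 2. After interchanging the two pairs if necessary, every ancestor of every $x\in F$ lies in $E[x]$.}
\par\smallskip\noindent
Suppose first that there are $x\in F$ and $u\notin E[x]$ with $u\to x$, and also $y\in F'$ and $v\notin E'[y]$ with $v\to y$. Then necessarily $x\in O'(u)$ and $y\in O(v)$. By A2, the set $O'(u)\times E'_u[y]$ is a core at $\pr uy$, and $E_v[x]\times O(v)$ is a core at $\pr xv$. Both contain $\pr xy$. By (C), either $v\in E'_u[y]\subset E'[y]$ or $u\in E_v[x]\subset E[x]$, a contradiction.

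By symmetry, we may therefore assume that $u\in E[x]$ whenever $x\in F$ and $u\to x$. Now let $x\in F$ and $u\to v$, where $v\in E[x]=O(x)$. By (*), either $u\in O(x)$ or $u\to x$. In both cases $u\in E[x]$. Induction on the length of a sequence of arrows proves the claim.

\par\medskip\noindent
{\it Claim 3. Every ancestor of every $y\in F'$ lies in $E[y]\cup E'[y]$.}
\par\smallskip\noindent
It suffices to show that if $u\to v$, $v\in E[y]\cup E'[y]$, and $u\notin E'[y]$, then $u\in E[y]$.

Suppose that $v\in E'[y]=O'(y)$. Since $u\notin E'[y]$, we have $v\notin O'(u)$, so $v\in O(u)$. Applying (*) to $O(u)$ and $O'(y)$, we get $y\in O(u)$. Thus $u\in E[y]$.

Suppose that $v\in E[y]$. If $v\in O(u)$, then $u\in E[y]$ by transitivity. Otherwise $v\in O'(u)$, and the set $O'(u)\times E'_u[y]$ is a core at $\pr uy$ that contains the point $\pr vy$ of $E$. This core misses the diagonal, because $E'[u]$ and $E'[y]$ are disjoint. By A3 for $E$, we have $\pr uy\in E$. This proves Claim 3.

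\par\medskip
To finish, let $a,b\in F\cup F'$ be $T$-equivalent, and let $c$ be a common ancestor of $a$ and $b$. If $c\in E'[y]$ for some $y\in F'$, then $y\to c$, and we replace $c$ by $y$. After this replacement, A1 for $E'$ shows that for $y\in F'$ the relation $c\in E'[y]$ is possible only when $c=y$. By Claims 2 and 3, $c\in E[a]\cap E[b]$. Hence $\pr ab\in E$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $G$ be a monotonically normal topological group. Then $G^2$ is monotonically normal. Consequently, all finite powers of $G$ are monotonically normal and hereditarily paracompact.
\end{thm}
\begin{proof}
Define $f_1,f_2,f_3:G^2\to G$ by $f_1(x,y)=x$, $f_2(x,y)=y$, and $f_3(x,y)=xy$. The pair $f_1,f_2$ gives the identity map of $G^2$. The maps $\pr xy\mapsto\pr x{xy}$ and $\pr xy\mapsto\pr y{xy}$ are homeomorphisms of $G^2$, with inverses $\pr xz\mapsto\pr x{x^{-1}z}$ and $\pr yz\mapsto\pr{zy^{-1}}y$. By Lemma \ref{lem:majority}, $G^2$ is monotonically normal. The rest is Gartside's theorem \cite{Gar2}.
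\end{proof}

The proof needs only that any two of $x$, $y$, and $xy$ determine the third continuously. Therefore Theorem \ref{thm:main}, and with it the next theorem, holds for all topological quasigroups.

\begin{thm}\label{thm:strat}
For a monotonically normal topological group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is stratifiable;
\item $G$ contains a non-trivial convergent sequence or is a countable union of closed discrete sets;
\item $G$ has a non-closed countable subset or is a countable union of closed discrete sets.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1), and let the sets $S_n(A)$ witness stratifiability. Put
\[
g(n,x)=\bigcap_{k\leq n}S_k(\{x\}),\qquad D_n=\{y: y\notin g(n,x)\text{ for all }x\neq y\}.
\]
Since $g(n,x)\cap D_n\subset\{x\}$ for every $x$, the set $D_n$ is closed and discrete. If the sets $D_n$ cover $G$, then (2) holds. Otherwise there are a point $y$ and points $x_n\neq y$ with $y\in g(n,x_n)$ for all $n$. Given an open $U\ni y$, choose $k$ with $y\notin S_k(G\setminus U)$. By monotonicity of $S_k$, we have $x_n\in U$ for all $n\geq k$. So the points $x_n$ converge to $y$, and again (2) holds.

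It is clear that (2) implies (3). Assume (3). If $G$ has a non-closed countable subset, then $G$ is stratifiable by Theorem \ref{thm:main} and Lemma \ref{lem:HLZ}. If $G=\bigcup_nD_n$ with each $D_n$ closed and discrete, then every open set $U$ is the union of the closed sets $U\cap D_n$, which depend monotonically on $U$. This means that $G$ is semistratifiable, and a semistratifiable monotonically normal space is stratifiable \cite[Theorem 2.5]{HLZ}.
\end{proof}

A non-discrete countably tight space has a non-closed countable subset. So does an infinite countably compact space, and hence so does a non-discrete $k$-space. This gives the following.

\begin{cor}\label{cor:strat}
Let $G$ be a monotonically normal topological group. If $G$ is countably tight, is a $k$-space, or has an infinite countably compact subspace, then $G$ is stratifiable.
\end{cor}

The results of Gartside and Shkarin on stratifiability quoted in the Introduction are special cases of Theorem \ref{thm:strat}. Metrizability of compact subsets follows from Corollary \ref{cor:strat}, since compact stratifiable spaces are metrizable.

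We turn to the converse of Theorem \ref{thm:main} for subspaces. Sipacheva \cite{Sip} proved that the free locally convex space $L(X)$ of a stratifiable space $X$ is stratifiable. By the Tkachenko--Uspenskii theorem \cite{Usp}, $A(X)$ is a topological subgroup of $L(X)$. Thus $A(X)$ is stratifiable whenever $X$ is.

\begin{thm}\label{thm:embedding}
Let $X$ be a $P$-space or a space with a non-closed countable subset. Then the following are equivalent:
\begin{enumerate}
\item $X$ embeds in a monotonically normal topological group;
\item $X^2$ is monotonically normal;
\item $A(X)$ is monotonically normal.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Theorem \ref{thm:main}. Assume (2). If $X$ has a non-closed countable subset, then $X$ is stratifiable by Lemma \ref{lem:HLZ}. Hence $A(X)$ is stratifiable, and therefore monotonically normal.

Let $X$ be a $P$-space. For an equivalence $E$ on $X$, let $N(E)$ be the subgroup of $A(X)$ generated by $\{x-y:\pr xy\in E\}$. An element of $A(X)$ belongs to $N(E)$ exactly when its coefficients sum to zero over each class of $E$.

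The subgroups $N(E)$ with $E$ open form a base at zero. Indeed, such a subgroup is open, being the kernel of the continuous homomorphism onto the discrete group $A(X/E)$. Conversely, every neighborhood of zero contains a subgroup $K$ of type $G_\delta$. The equivalence $E=\{\pr xy:x-y\in K\}$ has $G_\delta$ classes, so it is open, and $N(E)\subset K$.

Let $U$ be open in $A(X)$ and let $g\in U$. Let $F$ be the set of points that occur in $g$ with non-zero coefficients. Choose an open equivalence $E$ with $g+N(E)\subset U$, and put
\[
M(g,U)=g+N(R(F,E)),
\]
where $R$ is as in Lemma \ref{lem:join}. This is an open neighborhood of $g$ contained in $U$. Suppose that it meets $M(g',U')=g'+N(R(F',E'))$, and let $T$ be the equivalence generated by $R(F,E)\cup R(F',E')$. Then $g'-g\in N(T)$. By Lemma \ref{lem:join} and symmetry, we may assume that $T\cap(F\cup F')^2\subset E$. Then the trace of each $E$-class on $F\cup F'$ is a union of traces of $T$-classes. Since only points of $F\cup F'$ occur in $g'-g$, its coefficients sum to zero over each $E$-class. Thus $g'\in g+N(E)\subset U$, and $M$ is a monotone normality operator.
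\end{proof}

A generalized ordered space that is not a $P$-space contains a non-trivial convergent sequence. Together with the remark before Corollary \ref{cor:strat}, this yields the next statement.

\begin{cor}\label{cor:GO}
Let $X$ be a $k$-space, a countably tight space, or a generalized ordered space. Then $X$ embeds in a monotonically normal topological group if and only if $X^2$ is monotonically normal.
\end{cor}

Theorem \ref{thm:embedding} does not cover spaces in which all countable sets are closed but some $G_\delta$-set is not open. We do not know whether (2) implies (1) for these spaces.

We finish with two examples. The first solves \cite[Problem 6]{Col}, which is also \cite[Question 7]{LR}, in the negative. Its topology comes from a filter on an index set. Filters were used earlier by Gartside \cite{Gar2} to construct a monotonically normal group that is not linearly stratifiable.

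\begin{ex}\label{ex:collins}
There is a monotonically normal Abelian topological group that has a coarser metrizable group topology and a closed subgroup which is not a $G_\delta$-set. In particular, the group has countable pseudocharacter and is not stratifiable.
\end{ex}
\begin{proof}
Let $G$ be the group of all countable subsets of $\omega\times\omega_1$, finite ones included, with symmetric difference as addition. For $n<\omega$ and $\alpha<\omega_1$ put
\[
U_{n,\alpha}=\{x\in G: x\subset[n,\omega)\times[\alpha,\omega_1)\}.
\]
These subgroups form a base at zero for a group topology on $G$. Since $\bigcap_nU_{n,0}=\{\emptyset\}$, the subgroups $U_{n,0}$ define a coarser metrizable group topology.

Let $U$ be open and let $x\in U$. Choose $n$ and $\alpha$ so that $x\subset\omega\times\alpha$ and $x+U_{n,\alpha}\subset U$, and put $H(x,U)=x+U_{n,\alpha}$. Suppose that $z$ belongs to this set and to $H(y,V)=y+U_{m,\beta}$. We may assume that $\alpha\leq\beta$. Then $y=z\cap(\omega\times\beta)$ and $x\subset\omega\times\beta$. Therefore
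\[
x+y=(x+z)\cap(\omega\times\beta)\subset[n,\omega)\times[\alpha,\omega_1).
\]
So $y\in x+U_{n,\alpha}\subset U$, and $G$ is monotonically normal.

Let $Q$ be the subgroup of finite sets. If $x\subset\omega\times\alpha$ is infinite, then all members of $x+U_{0,\alpha}$ contain $x$. Hence $Q$ is closed. Let $O_k$, $k\in\omega$, be open sets containing $Q$. Recursively choose strictly increasing sequences $n_k<\omega$ and $\alpha_k<\omega_1$ such that
\[
x_k+U_{n_k,\alpha_k}\subset O_k,\quad\text{where } x_k=\{\pr{n_i}{\alpha_i}:i<k\}.
\]
The infinite set $x=\bigcup_kx_k$ satisfies $x+x_k\in U_{n_k,\alpha_k}$ for every $k$. Thus $x\in\bigcap_kO_k\setminus Q$, and $Q$ is not a $G_\delta$-set.
\end{proof}

The subgroup $Q$ is non-discrete, and all its countable subsets are closed. It is the union of the closed discrete subgroups $\{x\in Q:x\subset n\times\omega_1\}$, $n\in\omega$. So the second alternative in Theorem \ref{thm:strat} cannot be omitted, even for non-discrete groups.

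The last example gives negative answers to the three stratifiability questions for quasitopological groups in \cite{LR}: those on separability (Question 6), on countable pseudocharacter (Question 8), and on convergent sequences.

\begin{ex}\label{ex:quasi}
There is a separable submetrizable monotonically normal quasitopological group that contains the interval $[0,1)$ of the Sorgenfrey line. In particular, the group contains a non-trivial convergent sequence, it is not stratifiable, and its square is not hereditarily normal.
\end{ex}
\begin{proof}
Let $G$ be the group of finite subsets of $2^\omega$ under symmetric difference. For $v\in G$, let $\pi_n(v)$ be the set of those $t\in2^n$ that are extended by an odd number of points of $v$. Each $\pi_n$ is a homomorphism to a finite group. The kernels $N_n$ decrease and have trivial intersection, so they define a metrizable group topology.

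For $a\in2^\omega$, let $W_a$ be the set of all $v\in G$ such that, for some $k$,
\[
a(k)=1\quad\text{and}\quad\pi_{k+1}(v)=\{(a|k)^\frown0,\ (a|k)^\frown1\}.
\]
In this situation $v\in N_k\setminus N_{k+1}$. Thus $k$ is determined by $v$ alone, and we call it the {\it level} of $v$. Also, $v+N_{k+1}\subset W_a$. It follows that every coset of $N_m$ other than $N_m$ itself is either contained in $W_a$ or disjoint from it.

For $n\in\omega$ and finite $F\subset2^\omega$ put
\[
V(n,F)=N_n\setminus\bigcup_{a\in F}W_a.
\]
These sets contain zero and are closed under finite intersections. Declare $U\subset G$ open if for each $x\in U$ it contains some $x+V(n,F)$. This topology is translation invariant and refines the metrizable one. Inversion is the identity map. By the previous paragraph, both $V(n,F)\setminus\{\emptyset\}$ and $G\setminus V(n,F)$ are open in the metrizable topology. Hence each $V(n,F)$ is clopen, and $G$ is a Tychonov submetrizable quasitopological group.

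\par\medskip\noindent
{\it Claim 1. $G$ is monotonically normal.}
\par\smallskip\noindent
Let $U$ be open and let $x\in U$. Choose $F\supset x$ and $n$ so that $x+V(n,F)\subset U$ and distinct points of $F$ have distinct restrictions to $n$. Put $H(x,U)=x+V(n,F)$. Suppose that $z$ lies in this set and in $H(y,U')=y+V(m,F')$, where $n\leq m$. Assume, toward a contradiction, that $v=x+y$ belongs to neither $V(n,F)$ nor $V(m,F')$.

Since $v=(x+z)+(y+z)\in N_n$, we have $v\in W_a$ for some $a\in F$. Let $k$ be the level of $v$. If $k<m$, then $x+z\in v+N_m\subset W_a$, which is false. So $k\geq m$. Then $v\in N_m$, and hence $v\in W_b$ for some $b\in F'$. By the definition of these sets, $a$ and $b$ extend the same sequence $t^\frown1$, where $t\in2^k$, and some $c\in v$ extends $t^\frown0$. If $c\in x$, then $a$ and $c$ are distinct points of $F$ with the same restriction to $n$. If $c\in y$, then $b$ and $c$ are distinct points of $F'$ with the same restriction to $m$. Both are impossible, which proves the claim.

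\par\medskip\noindent
{\it Claim 2. $G$ contains the Sorgenfrey interval $[0,1)$.}
\par\smallskip\noindent
A base at the point $\{a\}$ is formed by the sets $\{a\}+V(n,F)$ such that $a\in F$ and distinct points of $F$ have distinct restrictions to $n$. Fix such $n$ and $F$, and let $c\neq a$ first differ from $a$ at $k$. Then $\{a,c\}\in N_n$ exactly when $k\geq n$. In that case, for $b\in F$, we have $\{a,c\}\in W_b$ exactly when $b=a$ and $a(k)=1$. Therefore $\{c\}\in\{a\}+V(n,F)$ if and only if $c|n=a|n$ and $c$ is lexicographically greater than $a$. So binary expansion is a homeomorphism of $\{\{a\}:a\text{ is not eventually }1\}$ onto the Sorgenfrey interval $[0,1)$. This proves Claim 2.

\par\medskip
By Claim 2, $G$ is not discrete, so each $V(n,F)$ has a non-zero element. Consequently, every non-empty open set contains a coset of some $N_m$. There are only countably many such cosets, so $G$ is separable.
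\end{proof}

\end{document}
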